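\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\BB}{\mathbf{B}^{\alpha,N}_{p,q}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}[1]{[\![#1]\!]}
\newcommand{\sn}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Rough differential equations on Besov spaces: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
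The It\^o--Lyons map is studied for geometric rough paths of any level in the Besov scale $B^\alpha_{p,q}$, $0<\alpha<1$, and for vector fields of class $\Lip^\gamma$. We find necessary and sufficient conditions on $(\alpha,p,q,\gamma)$ for its continuity and for its local Lipschitz continuity. The range includes the endpoint $\gamma=1/\alpha$, where we determine the optimal modulus of continuity, and a part of the critical line $\alpha=1/p$. For skew-symmetric linear equations it is larger and contains discontinuous signals. As a consequence we obtain the sharp form of the continuity theorem of Pr\"omel and Trabs.
\end{abstract}

\noindent\textbf{Key words:} Besov regularity, Critical exponent, Euler scheme, Geometric Besov rough path, It\^o--Lyons map, Resonant term, Rough differential equation.

\noindent\textbf{MSC 2020 Classification:} Primary: 60L20, 34A12; Secondary: 46E35, 60L40.

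\section{Introduction}

A controlled differential equation
\begin{equation}\label{eq:rde}
\dd u(t)=F(u(t))\,\dd x(t),\qquad u(0)=u_0,
\end{equation}
transforms a signal $x\colon\R\to\R^n$ into a response $u\colon\R\to\R^m$ by means of vector fields $F=(F_1,\dots,F_n)$ on $\R^m$. For Lipschitz signals this is an ordinary differential equation. For rougher ones it is natural to define $u$ as a limit along regular approximations. Lyons \cite{Lyons} showed that this works if the first $N$ iterated integrals of the approximations converge in a suitable variation metric. The resulting solution operator is the It\^o--Lyons map.

Pr\"omel and Trabs \cite{PT} brought this question to the Besov spaces $B^\alpha_{p,q}$. Their main result \cite[Thm.~5.10]{PT}, proved with the paracontrolled calculus of \cite{GIP}, gives the continuity of the It\^o--Lyons map for $\alpha\in(1/3,1/2)$, $p\ge3$, $q\ge1$ and $F\in C^3_b$ with $F(0)=0$. After further work on Nikolskii and Sobolev scales \cite{FP,LPT2}, Friz and Seeger \cite{FS} proved local Lipschitz continuity for all $\alpha>1/p$ and all $q$, provided $F$ is sufficiently smooth. They also discovered that a small index $q$ gives access to endpoints, such as $\alpha=1/2$, $q\le2$ for $N=1$. Friz, Kern and Zorin-Kranich \cite{FKZ} derived Besov estimates from variation estimates, with $F\in\Lip^\gamma$, $\gamma>1/\alpha$, for $N=1$ and with $F\in\Lip^3$ for $N=2$. Gupta \cite{Gupta} extended \cite{FS} to weighted spaces, again including endpoints with small $q$. These results give sufficient conditions, and all of them require $\alpha>1/p$.

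The goal of this article is to determine the exact range. Let $n\ge2$, $N\ge1$, $\alpha\in(0,1)$ and $p,q\in(0,\infty]$. Our main result, Theorem~\ref{thm:main}, states that the solution map of \eqref{eq:rde} extends continuously to geometric $B^\alpha_{p,q}$-rough paths of level $N$, for every $F\in\Lip^\gamma$, \emph{if and only if}
\begin{align}
&\alpha>\tfrac1p,\qquad\text{or}\qquad\alpha=\tfrac1p\ \text{ and }\ q\le1,\tag{A}\label{A}\\
&\alpha>\tfrac1{N+1},\qquad\text{or}\qquad\alpha=\tfrac1{N+1}\ \text{ and }\ q\le N+1,\tag{B}\label{B}\\
&\gamma\ge\tfrac1\alpha.\tag{C}\label{C}
\end{align}
The conditions are necessary even if the solutions are only asked to converge in measure. When they hold, the solutions converge in $B^\alpha_{p,q}$ if $\alpha>1/p$. On the line $\alpha=1/p$ they converge in $B^{1/p}_{p,\infty}$, and the index $\infty$ cannot be lowered. The map is locally Lipschitz continuous for all such $F$ precisely when $\gamma>1/\alpha$ or $q\le1/\alpha$. In the remaining case its modulus of continuity on bounded sets is
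\[
\delta\exp\big(C|\log\delta|^{1-1/(\alpha q)}\big)
\]
for $q<\infty$, and a power of $\delta$ for $q=\infty$. Both are optimal up to the constants.

In the topology of \cite{PT}, the conditions become $p>1/\alpha$ and $\gamma\ge1/\alpha$, see Corollary~\ref{cor:PT}. They replace $p\ge3$ and $F\in C^3_b$, and the assumption $F(0)=0$ is removed. Moreover, \cite[Rem.~5.12]{PT} discusses why the method used there appears to be confined to continuous signals. The necessity of \eqref{A} shows that the obstruction lies in the equation itself. It disappears in part if the flow consists of rotations: Theorem~\ref{thm:skew} solves skew-symmetric linear equations for $\alpha=1/p$ and $p,q\le N+1$, for instance for unbounded signals in $H^{1/2}$, and this range is again sharp.

The threshold \eqref{C} is familiar from the variation scale. For signals of finite $r$-variation, Davie \cite{Davie} proved uniqueness at $\gamma=r$ and gave counterexamples for $\gamma<r$; see \cite[Ch.~10]{FV} for higher levels. However, paths in $B^\alpha_{p,q}$ need not have finite $1/\alpha$-variation, and these results give no Besov estimates. Similarly, for $\alpha=1/p$, $q\le1$ and $p<\gamma\wedge(N+1)$, solvability of \eqref{eq:rde} already follows from Lyons' theorem and the embedding of $B^{1/p}_{p,1}$ into the $p$-variation paths \cite[Prop.~2.3]{FS}.

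Our proof compares the flow with its Euler expansion, as in \cite{Davie,Bailleul}, and encodes the difference of two rough paths in one subadditive function, an idea taken from \cite{FKZ}. Two further ingredients lead to the endpoints. The first is a Lipschitz seminorm which ignores distances below the distance $\delta$ of the data. Its logarithm is almost subadditive under composition, and only about $|\log\delta|$ scales contribute to it. The second is a suitable shift of the dyadic grid, which is needed on the critical line. The lower bound for the modulus comes from a curve of von Koch type on which many scales act simultaneously. As in \cite{PT}, we only consider rough paths which are limits of smooth paths.

The article has the following structure. Section~\ref{sec:prelim} fixes the framework, and Section~\ref{sec:flow} contains the flow estimate. The main theorem is stated in Section~\ref{sec:main}, where its positive part is proved. The counterexamples are given in Section~\ref{sec:opt}. Section~\ref{sec:skew} deals with discontinuous signals and Section~\ref{sec:para} with the paracontrolled topology. The von Koch curves are constructed in Appendix~\ref{sec:app}.

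\section{Analytic preliminaries}\label{sec:prelim}

Throughout, $n\ge2$, $N\ge1$, $\alpha\in(0,1)$ and $p,q\in(0,\infty]$. We write $\lesssim$ for an inequality up to a constant and $\sim$ if it holds in both directions. For $\gamma>0$, a function is in $\Lip^\gamma$ if its derivatives of order $0,\dots,\lceil\gamma\rceil-1$ are bounded and the highest ones are H\"older continuous with exponent $\gamma-\lceil\gamma\rceil+1\in(0,1]$. For integer $\gamma$ this class contains $C^\gamma_b$.

For a function $A$ of two times $s\le t$ we write $A_J:=A_{s,t}$ if $J=[s,t]$, and set
\[
\omega_p(A,h):=\sup_{0\le r\le h}\|A_{\cdot,\cdot+r}\|_{L^p(\R)},\qquad
[A]_{\sigma,p,q}:=\big\|\big(2^{j\sigma}\omega_p(A,2^{-j})\big)_{j\ge0}\big\|_{\ell^q}.
\]
This notation applies to a path $f$ through its increments $f_{s,t}:=f(t)-f(s)$. For $p,q\ge1$ the Littlewood--Paley norm $\|f\|_{\alpha,p,q}$ of $B^\alpha_{p,q}(\R)$ is equivalent to $\|f\|_{L^p}+[f]_{\alpha,p,q}$, cf.\ \cite[Thm.~2.5.12]{Triebel}.

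Let $\cL$ be the set of Lipschitz paths $x\colon\R\to\R^n$ which vanish on $(-\infty,0]$ and are constant on $[1,\infty)$. The \emph{signature} of $x$ is $X=(1,X^1,\dots,X^N)$, where
\[
X^k_{s,t}:=\int_{s<t_1<\dots<t_k<t}\dd x(t_1)\otimes\dots\otimes\dd x(t_k).
\]
Tensors carry the Euclidean norm. We call a continuous function $a\ge0$ of two times a \emph{gauge} if $a_{t,t}=0$ and $a_{s,t}\le a_{s,r}+a_{r,t}$ for $s\le r\le t$. By Chen's relation $X_{s,t}=X_{s,r}\otimes X_{r,t}$ and the binomial theorem,
\[
a^x_{s,t}:=\max_{1\le k\le N}\big(k!\,|X^k_{s,t}|\big)^{1/k}
\]
is a gauge. It is bounded by the length of $x$ on $[s,t]$. Following \cite{FS}, we measure size and distance by
\[
\hn{x}:=[a^x]_{\alpha,p,q},\qquad\rho(x,\tilde x):=\sum_{k=1}^N[X^k-\tilde X^k]_{k\alpha,p/k,q/k}.
\]
Note that $\rho(x,0)\to0$ if and only if $\hn x\to0$.

\begin{defn}
The space $\BB$ of \emph{geometric Besov rough paths} of level $N$ is the completion of $\cL$ with respect to $\rho$.
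\end{defn}

Smooth paths have the same completion. Indeed, each $x\in\cL$ is a limit in $1$-variation of smooth paths in $\cL$ with bounded Lipschitz constants, and these converge in $\rho$ because $\alpha<1$. The next lemma is a variant of the construction in \cite{FKZ}.

\begin{lem}\label{lem:pair}
Let $x,\tilde x\in\cL$ and $\delta>0$ satisfy $\hn x,\hn{\tilde x}\le R$ and $\rho(x,\tilde x)\le\delta$. Then there is a gauge $a$, vanishing on intervals disjoint from $(0,1)$, such that $[a]_{\alpha,p,q}\lesssim1+R$ and
\begin{equation}\label{eq:pair}
|X^k|\vee|\tilde X^k|\le a^k,\qquad|X^k-\tilde X^k|\le\delta a^k,\qquad1\le k\le N.
\end{equation}
\end{lem}

\begin{proof}
Let $a_{s,t}$ be the least number such that $|X^k_{s,t}|\vee|\tilde X^k_{s,t}|\le a_{s,t}^k/k!$ and $|X^k_{s,t}-\tilde X^k_{s,t}|\le k\delta a_{s,t}^k/k!$ for all $k$. Chen's relation gives
\[
|X^k_{s,t}-\tilde X^k_{s,t}|\le\delta\sum_{i=0}^k\big(i+(k-i)\big)\frac{a_{s,r}^i\,a_{r,t}^{k-i}}{i!\,(k-i)!}=k\delta\,\frac{(a_{s,r}+a_{r,t})^k}{k!},
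\]
so $a$ is a gauge. The norm bound follows from $[|A|^{1/k}]_{\alpha,p,q}=[A]_{k\alpha,p/k,q/k}^{1/k}$.
\end{proof}

For $\tau\in[0,1]$ and $j\ge0$ let $\D_j=\D_j^\tau$ consist of the intervals $\tau+2^{-j}[i,i+1]$, $i\in\Z$. We put $\D:=\bigcup_j\D_j$ and $\D_j(J):=\{I\in\D_j:I\subseteq J\}$. The first part of the following lemma is a known discrete characterization of Besov norms, cf.\ \cite{LPT1}.

\begin{lem}\label{lem:grid}
Let $a$ be a gauge, $p\ge1$ and $s_j(\tau):=\|a\|_{\ell^p(\D_j^\tau)}$.
\begin{enumerate}
\item If $\alpha>1/p$, then $[a]_{\alpha,p,q}\sim\|(2^{j(\alpha-1/p)}s_j(\tau))_j\|_{\ell^q}$ for every $\tau$.
\item There is a $\tau$ such that $\sum_js_j(\tau)\le[a]_{1/p,p,1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal J$ be a family of non-overlapping intervals of length at most $2^{-j}$. The maximal intervals of $\D$ inside $J\in\mathcal J$ form a family $\mathcal M(J)$ with at most two members in each $\D_i$, $i\ge j$. By continuity and subadditivity,
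\begin{equation}\label{eq:chain}
a_J\le\sum_{I\in\mathcal M(J)}a_I,\qquad\text{and}\qquad\Big\|\sum_{I\in\mathcal M(J)}a_I\Big\|_{\ell^p(J\in\mathcal J)}\le2\sum_{i\ge j}s_i(\tau).
\end{equation}
Writing an integral over $\R$ as an average of sums over translates of $2^{-j}\Z$, we also have
\begin{equation}\label{eq:average}
\int_0^1s_j(\tau)\,\dd\tau\le2^{j/p}\omega_p(a,2^{-j})\le\sup_{\mathcal J}\|a\|_{\ell^p(\mathcal J)}.
\end{equation}
The first inequality gives (ii). Combining \eqref{eq:chain}, or its average over the shift, with \eqref{eq:average} yields
\[
2^{j/p}\omega_p(a,2^{-j})\le2\sum_{i\ge j}s_i(\tau),\qquad s_j(\tau)\le2\sum_{i\ge j}2^{i/p}\omega_p(a,2^{-i})
\]
for every $\tau$. This proves (i), since convolution with a geometric sequence is bounded on $\ell^q$.
\end{proof}

\section{Euler expansion and flow estimate}\label{sec:flow}

In this section $F\in\Lip^\gamma$, where $\gamma>1$ and $\theta:=\gamma-N\in[0,1]$. We fix $x,\tilde x\in\cL$, a number $\delta>0$, a gauge $a$ satisfying \eqref{eq:pair}, and a grid $\D$. For $J\in\D$ with left half $J'$ and right half $J''$ put $b_J:=a_{J'}+a_{J''}\ge a_J$. We assume
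\begin{equation}\label{eq:branch}
\sum_{j\ge0}\sup_{J\in\D_j}b_J\le C_0.
\end{equation}
Constants may depend on $C_0$, $F$, $N$ and $\gamma$, but not on $\delta$, $x$ or $\tilde x$.

To treat both equations at once, we work on $\R^m\times\{1,2\}$. The first copy of $\R^m$ is driven by $x$ and the second by $\tilde x$. For a function $f$ on this space define
\[
\sn f:=\sup_{(y,i),(y',i')}\frac{|f(y,i)-f(y',i')|}{\delta+|y-y'|}.
\]
If $f$ is $\R^m$-valued, $\id+f$ denotes the map $(y,i)\mapsto(y+f(y,i),i)$. Directly from the definition,
\begin{equation}\label{eq:rules}
\sn f\le\frac2\delta\|f\|_\infty,\qquad\sn{fg}\le\sn f\|g\|_\infty+\|f\|_\infty\sn g,\qquad\sn{g\circ(\id+f)}\le\sn g(1+\sn f).
\end{equation}

For words $w$ in the letters $1,\dots,n$ define recursively $F_{iw}:=DF_w\,F_i$, so that $F_w\in\Lip^{\gamma-|w|+1}$. Let $X^w_J$ be the function which equals the $w$-coordinate of $X_J$ on the first copy and that of $\tilde X_J$ on the second. By \eqref{eq:pair}, both $\|X^w_J\|_\infty$ and $\sn{X^w_J}$ are at most $a_J^{|w|}$. The Euler map is
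\[
\varphi_J:=\id+v_J,\qquad v_J:=\sum_{1\le|w|\le N}F_wX^w_J,\qquad\text{so that}\qquad\|v_J\|_\infty+\sn{v_J}\lesssim a_J.
\]
Write the flow of \eqref{eq:rde} over $J$ as $\Phi_J=\id+v_J+E_J$. Iterating the chain rule $N$ times gives
\begin{equation}\label{eq:crude}
\|E_J\|_\infty\lesssim\big(\text{sum of the lengths of $x$ and $\tilde x$ on }J\big)^{N+1}.
\end{equation}
Our aim is to bound $E_J$ instead by the quantities
\[
\mu_J:=\sum_{I\in\D,\,I\subseteq J}b_I^{N+1},\qquad d_J:=b_J^\gamma+b_J\mu_J+b_J^N\mu_J^\theta.
\]

\begin{prop}\label{prop:flow}
Let $J\in\D_j$ and $\lambda_J:=\log(1+\sn{E_J})$. Then $\|E_J\|_\infty\lesssim\mu_J$ and, for every $l\ge j$,
\begin{equation}\label{eq:flow}
\lambda_J\lesssim\sum_{i=j}^{l-1}\sum_{I\in\D_i(J)}d_I+\frac1\delta\sum_{I\in\D_l(J)}\mu_I.
\end{equation}
\end{prop}

We first record a form of Taylor's formula. Let $G\in\Lip^{l+1+\theta}$ with an integer $l\ge0$, and let $r(y,v):=G(y+v)-\sum_{i\le l}D^iG(y)v^{\otimes i}/i!$. Then, for $|v|,|v'|\le\eps$,
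\begin{equation}\label{eq:taylor}
|r(y,v)|\lesssim\eps^{l+1},\qquad|r(y,v)-r(y',v')|\lesssim\eps^{l+\theta}|y-y'|+\eps^l|v-v'|.
\end{equation}
For smooth $G$ this holds because $\partial_yr$ and $\partial_vr$ are the Taylor remainders of $DG$ of order $l$ and $l-1$. The general case follows by mollification.

\begin{lem}\label{lem:defect}
The defect $\Pi_J:=v_{J'}+v_{J''}\circ\varphi_{J'}-v_J$ satisfies $\|\Pi_J\|_\infty\lesssim b_J^{N+1}$ and $\sn{\Pi_J}\lesssim b_J^\gamma$.
\end{lem}

\begin{proof}
In $v_{J''}\circ\varphi_{J'}=\sum_wF_w(y+v_{J'})X^w_{J''}$ expand $F_w$ to order $l=N-|w|$. By \eqref{eq:taylor} and \eqref{eq:rules}, each remainder $r(y,v_{J'})X^w_{J''}$ satisfies the two asserted bounds. The rest of $\Pi_J$ is, by Chen's relation, a polynomial in the $X^w_{J'}$ and $X^w_{J''}$ whose coefficients are bounded Lipschitz functions of $y$. Assign the degree $|w|$ to $X^w$. For the terms of degree at least $N+1$, both $\|\cdot\|_\infty$ and $\sn\cdot$ are $O(b_J^{N+1})$.

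The terms of degree at most $N$ cancel. To see this, replace $(x,\tilde x)$ by $(\eps x,\eps\tilde x)$, which multiplies terms of degree $k$ by $\eps^k$. The Taylor remainders are $O(\eps^{N+1})$ as $\eps\to0$. So is $\Pi_J$, by \eqref{eq:crude} and $\Phi_J=\Phi_{J''}\circ\Phi_{J'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
The flow property reads
\begin{equation}\label{eq:rec}
E_J=E_{J'}+E_{J''}\circ\Phi_{J'}+G_J+\Pi_J,\qquad G_J:=\sum_w\big(F_w\circ\Phi_{J'}-F_w\circ\varphi_{J'}\big)X^w_{J''}.
\end{equation}

\emph{Step 1:} Since $\|G_J\|_\infty\lesssim b_J\|E_{J'}\|_\infty$, Lemma~\ref{lem:defect} gives
\[
\|E_J\|_\infty\le(1+Cb_J)\big(\|E_{J'}\|_\infty+\|E_{J''}\|_\infty\big)+Cb_J^{N+1}.
\]
We iterate this down to $\D_l$. The products of the factors $1+Cb_I$ along nested intervals are bounded by \eqref{eq:branch}, and $\sum_{I\in\D_l(J)}\|E_I\|_\infty\to0$ as $l\to\infty$ by \eqref{eq:crude}. Hence $\|E_J\|_\infty\lesssim\mu_J$.

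\emph{Step 2:} We have $F_w\in\Lip^{1+\theta}$ for $|w|=N$ and $F_w\in\Lip^2$ for $|w|<N$. Thus \eqref{eq:taylor} with $l=0$, applied at the point $\varphi_{J'}$ with increment $E_{J'}$, and Step~1 yield
\[
\sn{G_J}\lesssim b_J\sn{E_{J'}}+b_J\mu_J+b_J^N\mu_J^\theta.
\]
Further, $\sn{E_{J''}\circ\Phi_{J'}}\le\sn{E_{J''}}(1+Cb_J+\sn{E_{J'}})$ by \eqref{eq:rules}. Inserting both bounds into \eqref{eq:rec} gives
\[
1+\sn{E_J}\le(1+\sn{E_{J'}})(1+\sn{E_{J''}})+Cb_J\big(\sn{E_{J'}}+\sn{E_{J''}}\big)+Cd_J.
\]
Factor out the product and use $t/(1+t)\le\log(1+t)\le t$. The result is
\[
\lambda_J\le(1+Cb_J)(\lambda_{J'}+\lambda_{J''})+Cd_J.
\]
We iterate as before and stop at $\D_l$, where $\lambda_I\le\sn{E_I}\lesssim\mu_I/\delta$ by \eqref{eq:rules} and Step~1.
\end{proof}

\section{The It\^o--Lyons map revisited}\label{sec:main}

For $F\in\Lip^1$ let $S(u_0,x):=u$ be the solution of \eqref{eq:rde} with data $(u_0,x)\in\R^m\times\cL$. We can now state the main result.

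\begin{thm}\label{thm:main}
Let $n\ge2$, $N\ge1$, $\alpha\in(0,1)$, $p,q\in(0,\infty]$ and $\gamma\ge1$. Put $q^*:=q$ if $\alpha>1/p$ and $q^*:=\infty$ otherwise.
\begin{enumerate}
\item Assume \eqref{A}, \eqref{B} and \eqref{C}. For every $F\in\Lip^\gamma$ and $R>0$ there are $C,\kappa>0$ with the following property. If $\hn x,\hn{\tilde x}\le R$ and $\delta:=|u_0-\tilde u_0|+\rho(x,\tilde x)\in(0,1]$, then $u=S(u_0,x)$ and $\tilde u=S(\tilde u_0,\tilde x)$ satisfy
\[
\|u-\tilde u\|_\infty+[u-\tilde u]_{\alpha,p,q^*}\le C\,\Omega(\delta),
\]
where
\[
\Omega(\delta):=\begin{cases}
\delta,&\gamma>1/\alpha\ \text{ or }\ q\le1/\alpha,\\
\delta\exp\big(C|\log\delta|^{1-1/(\alpha q)}\big),&\gamma=1/\alpha<q<\infty,\\
\delta^\kappa,&\gamma=1/\alpha,\ q=\infty.
\end{cases}
\]
In particular, $S$ has a unique extension to $\R^m\times\BB$ which is continuous for $\|\cdot\|_\infty+[\cdot]_{\alpha,p,q^*}$.
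\item If one of \eqref{A}, \eqref{B}, \eqref{C} fails, there is an $F\in\Lip^\gamma$, with $m\le3$, for which $S$ has no extension to $\R^m\times\BB$ that is continuous for convergence in measure on $[0,1]$.
\item Part \textup{(i)} is optimal. If $\alpha=1/p$, it becomes false for every finite value of $q^*$, even for smooth $F$. If $\gamma=1/\alpha<q$, there is an $F\in\Lip^\gamma$ such that each neighbourhood of $(0,0)$ contains pairs of data at arbitrarily small distances $\delta>0$ with
\[
|u-\tilde u|\ge\delta\exp\big(c|\log\delta|^{1-1/(\alpha q)}\big)\quad\text{on }[1/2,1].
\]
Here $c>0$ depends on the neighbourhood, but not on $\delta$.
\end{enumerate}
\end{thm}

Parts (ii) and (iii) are proved in Section~\ref{sec:opt}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
\emph{Step 1: Reductions.} If one of the numbers $\gamma$, $p$, $N+1$ equals $1/\alpha$, replace $\gamma$ by $1/\alpha$. Otherwise replace it by a number strictly between $1/\alpha$ and their minimum. By \eqref{A} and \eqref{B}, this does not change which case of $\Omega$ applies. Next replace $N$ by $N\wedge\lfloor\gamma\rfloor$, which can only decrease $\rho$ and $\hn\cdot$; we keep the original $\delta$. Now
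\[
1/\alpha\le\gamma\le p\qquad\text{and}\qquad N\le\gamma\le N+1.
\]
In the last two cases of $\Omega$ we have in addition $\alpha>1/p$ and $\gamma<N+1$.

Take $a$ from Lemma~\ref{lem:pair}, put $\beta:=\alpha-1/p\ge0$ and write $\|b\|_{\ell^p(\D_j)}=2^{-j\beta}c_j$. By Lemma~\ref{lem:grid} we can choose the grid such that $\|c\|_{\ell^q}\lesssim1$ if $\beta>0$, and $\|c\|_{\ell^1}\lesssim1$ if $\beta=0$. In both cases \eqref{eq:branch} holds, so Section~\ref{sec:flow} applies. For $\bar u:=u-\tilde u$ and $J=[s,t]\in\D_j$ the definition of $\sn\cdot$ gives
\begin{equation}\label{eq:incr}
|\bar u_J|\le\big(Ca_J+\sn{E_J}\big)\big(\delta+|\bar u(s)|\big).
\end{equation}
Thus $\delta+|\bar u|$ grows across $J$ at most by the factor $\exp(Ca_J+\lambda_J)$. For a grid point $r\in J$, the interval $[s,r]$ is a finite union of grid intervals, at most one from each $\D_i$, $i\ge j$. By \eqref{eq:branch} and continuity,
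\begin{equation}\label{eq:sup}
\sup_J\,(\delta+|\bar u|)\lesssim\exp\Big(\sum_{i\ge j}\sup_{I\in\D_i}\lambda_I\Big)\big(\delta+|\bar u(s)|\big).
\end{equation}
Note that $|\bar u|\le\delta$ on $(-\infty,0]$ and that two intervals of $\D_0$ cover $[0,1]$.

\emph{Step 2: The case $\alpha=1/p$.} Here $\gamma=p$, and
\[
\sum_{I\in\D_j}\mu_I\lesssim\sum_{i\ge j}c_i^p
\]
is bounded and tends to zero as $j\to\infty$. Since $N+\theta=p$, H\"older's inequality shows that $\sum_{I\in\D_j}d_I\lesssim c_j^p+c_j+c_j^N$. Hence $\sum_{I\in\D}d_I\lesssim1$. Letting $l\to\infty$ in \eqref{eq:flow}, we obtain
\begin{equation}\label{eq:disjoint}
\sum_{I\in\mathcal I}\lambda_I\lesssim1\qquad\text{for every non-overlapping family }\mathcal I\subseteq\D.
\end{equation}
The intervals making up $[s,r]$ in Step~1 form such a family. Multiplying their growth factors therefore gives $\|\bar u\|_\infty\lesssim\delta$, and then $|\bar u_I|\lesssim\delta(a_I+\lambda_I)$ by \eqref{eq:incr}. For any family $\mathcal J$ of non-overlapping intervals of length at most one, \eqref{eq:chain} and \eqref{eq:disjoint} now yield
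\[
\big\|(\bar u_J)_{J\in\mathcal J}\big\|_{\ell^p}\lesssim\delta\Big(\sum_jc_j+\sum_{J\in\mathcal J}\sum_{I\in\mathcal M(J)}\lambda_I\Big)\lesssim\delta.
\]
By \eqref{eq:average}, $[\bar u]_{1/p,p,\infty}\lesssim\delta$.

\emph{Step 3: The bound on $\lambda$ for $\alpha>1/p$.} We claim that
\begin{equation}\label{eq:lambda}
\|\lambda\|_{\ell^p(\D_j)}\lesssim2^{-j\beta\gamma}H(\delta),
\end{equation}
where $H(\delta):=1$ in the first case of $\Omega$ and $H(\delta):=(1+\log^+(1/\delta))^{1-\gamma/q}$ otherwise. For $i\ge j$ and $J\in\D_j$ put $\Sigma_i(J):=\sum_{I\in\D_i(J)}b_I^\gamma$. H\"older's inequality in this sum gives
\begin{equation}\label{eq:Sigma}
\|\Sigma_i\|_{\ell^p(\D_j)}\le\|\Sigma_i\|_{\ell^{p/\gamma}(\D_j)}\le2^{(i-j)(1-\gamma/p)}(2^{-i\beta}c_i)^\gamma=2^{-j\beta\gamma}\,2^{-(i-j)(\alpha\gamma-1)}c_i^\gamma.
\end{equation}
Since $b_I\lesssim2^{-i\beta}$ on $\D_i$, we have with $\eta:=\beta(N+1-\gamma)\ge0$
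\begin{equation}\label{eq:mu}
\sum_{I\in\D_l(J)}\mu_I\lesssim\sum_{i\ge l}2^{-i\eta}\Sigma_i(J),\qquad l\ge j.
\end{equation}
Distinguishing $\mu_I\le b_I$ from $\mu_I>b_I$ shows that $d_I\lesssim b_I^\gamma+b_I^\nu\mu_I$, where $\nu:=1\wedge(\gamma-1)>0$. The sum of $b_I^\nu\mu_I$ over $\D_i(J)$ is $O(2^{-i\beta\nu}\mu_J)$. So \eqref{eq:flow} and \eqref{eq:mu} imply
\[
\lambda_J\lesssim\sum_{i=j}^{l-1}\Sigma_i(J)+\sum_{i\ge j}2^{-i\eta}\Sigma_i(J)+\frac1\delta\sum_{i\ge l}2^{-i\eta}\Sigma_i(J).
\]
If $\alpha\gamma>1$ or $q\le\gamma$, the bounds \eqref{eq:Sigma} are summable in $i$, and $l\to\infty$ gives \eqref{eq:lambda}. Otherwise $\eta>0$. Let $l_0\ge0$ be the least integer with $2^{-l_0\eta}\le\delta$ and choose $l=j\vee l_0$. Then
\[
\|\lambda\|_{\ell^p(\D_j)}\lesssim2^{-j\beta\gamma}\sum_{i\ge0}\big(1\wedge2^{-(i-l_0)\eta}\big)c_i^\gamma\lesssim2^{-j\beta\gamma}(1+l_0)^{1-\gamma/q}
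\]
by H\"older's inequality, which proves the claim.

\emph{Step 4: Conclusion for $\alpha>1/p$.} In the first two cases of $\Omega$, the bounds \eqref{eq:sup} and \eqref{eq:lambda} give $\|\bar u\|_\infty\lesssim\delta e^{CH(\delta)}$. Separating the first level of $v_J$, we refine \eqref{eq:incr} to
\begin{equation}\label{eq:incr2}
|\bar u_J|\lesssim|(x-\tilde x)_J|+(\delta+\|\bar u\|_\infty)\big(|x_J|+a_J^2+\lambda_Je^{\lambda_J}\big).
\end{equation}
The $\ell^p(\D_j)$-norms of $a^2$ and $\lambda$ decay like $2^{-2j\beta}$ and $2^{-j\beta\gamma}$, hence geometrically faster than $2^{-j\beta}$. Therefore Lemma~\ref{lem:grid}\,(i) gives, for \emph{every} $r\in(0,\infty]$,
\begin{equation}\label{eq:refined}
\|\bar u\|_\infty+[\bar u]_{\alpha,p,r}\lesssim[x-\tilde x]_{\alpha,p,r}+\Omega(\delta)\big(1+[x]_{\alpha,p,r}\big).
\end{equation}
The choice $r=q$ is the assertion.

It remains to prove \eqref{eq:refined} for $\gamma=1/\alpha$ and $q=\infty$. As \eqref{eq:pair} stays true when $\delta$ is increased, the estimates \eqref{eq:sup}, \eqref{eq:lambda} and \eqref{eq:incr2} hold with any $\delta'\ge\delta$ in place of $\delta$, with the same constants. Fix $j_0$, independent of $\delta'$, such that $\sum_{i\ge j_0}\sup_{\D_i}\lambda\le H(\delta')/2$. If $|\bar u|\le\delta'$ at the left end point of $J\in\D_{j_0}$, then \eqref{eq:sup} gives $\sup_J|\bar u|\lesssim\delta'\vee\sqrt{\delta'}$. Repeating this on at most $2^{j_0}+1$ consecutive intervals, we find $\kappa>0$ such that
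\[
\delta+\|\bar u\|_\infty\le\delta_1:=C\delta^{3\kappa}.
\]
For $j\ge j_0$ use \eqref{eq:incr2} and \eqref{eq:lambda} with $\delta_1$ in place of $\delta$, noting that $\delta_1H(\delta_1)e^{H(\delta_1)/2}\lesssim\delta^\kappa$. For $j<j_0$ use $|\bar u_J|\le2\delta_1$ on the boundedly many intervals meeting $[0,1]$. This proves \eqref{eq:refined} with $\Omega(\delta)=\delta^\kappa$.
\end{proof}

\section{Optimality}\label{sec:opt}

All our examples move in the first two coordinates $(x_1,x_2)$ and are built from one loop. Let $\ell_0$ be a unit step in direction $e_2$. Let $\ell_{k+1}$ be the concatenation of a step $e_1$, the path $\ell_k$, a step $-e_1$, and $\ell_k$ run backwards. Then $\ell:=\ell_N$ is a closed lattice path in the strip $0\le x_1\le N$. By induction, the untruncated signature of $\ell_k$ is $1+\mathrm{ad}_{e_1}^ke_2$ plus terms of degree at least $k+2$. In particular, the signature of $\ell$ is trivial up to level $N$. Also by induction,
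\begin{equation}\label{eq:loop}
\int_{\eps\ell}f(y+x_1)\,\dd x_2=\eps\nabla_\eps^Nf(y),\qquad\text{where}\quad\nabla_\eps f:=f(\cdot+\eps)-f.
\end{equation}

The \emph{block} $(\eps,M,I)$ is the path $x$ which runs $M$ times through $\eps\ell$ at constant speed during the interval $I\subseteq[0,1/2]$ and vanishes otherwise. Complete loops do not contribute to its signature. Hence $a^x_{s,t}\lesssim\eps\,(1\wedge M|t-s|/|I|)$, and $a^x_{s,t}=0$ unless $s$ or $t$ lies in $I$. With $t_j:=2^j|I|/M$ it follows that
\begin{equation}\label{eq:block}
2^{j\alpha}\omega_p(a^x,2^{-j})\lesssim\eps M^\alpha|I|^{1/p-\alpha}\big(t_j^\alpha\wedge t_j^{\alpha-1}\big),\qquad\hn x\lesssim\eps M^\alpha|I|^{1/p-\alpha}.
\end{equation}
If several paths move during non-overlapping time intervals, the gauge of their sum is at most the sum of their gauges, by Chen's relation.

For two of the endpoints we need many scales to be active at the same time. The required curves are provided by the next lemma, whose proof is deferred to Appendix~\ref{sec:app}.

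\begin{lem}\label{lem:koch}
Let $\gamma=1/\alpha\le N+1$. There are $c,C>0$, a function $f\in\Lip^{\gamma-1}(\R)$ supported in $[-2,2]$, and planar paths $\Gamma^k\in\cL$, $k\ge1$, which are constant on $[1/2,\infty)$ and have length at most $e^{Ck}$, such that for all $p,q$
\[
|\Gamma^k_1|\le1,\qquad\hn{\Gamma^k}\lesssim k^{1/q},\qquad\int f(\Gamma^k_1)\,\dd\Gamma^k_2\ge ck.
\]
If $\gamma=N+1$, one can take $f(y)=y^N$ on $[-1,1]$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii) and (iii)]
In Steps 1 to 4 the vector fields are smooth, and we exhibit signals with $\hn x\to0$ whose solutions do not tend to the constant solution. Steps 4 to 6 use the system
\begin{equation}\label{eq:system}
\dd y=\dd x_1,\qquad\dd z=g(y,z)\,\dd x_2.
\end{equation}

\emph{Step 1: $\alpha<1/p$, or $\alpha<1/(N+1)$, or $\alpha=1/p$ and $q>N+1$.} Let $A_1,A_2$ generate the rotations of $\R^3$ about two coordinate axes, and let $F_i(u)=A_iu$ near the unit sphere. The propagator along $\eps\ell$ is $1+\eps^{N+1}Z+O(\eps^{N+2})$, where $Z=\pm\mathrm{ad}_{A_1}^NA_2$ generates a rotation with unit angular speed. For $\eps=k^{-1/(N+1)}$, the propagator along $k$ such loops tends to $e^Z$ as $k\to\infty$. Choose a unit vector $u_0$ with $e^Zu_0\ne u_0$.

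It remains to arrange these loops so that $\hn x\to0$. By \eqref{eq:block}, the block $(\eps,k,I)$ does this in the first case if $|I|\to0$ fast enough, and in the second case if $I=[0,1/2]$. In the third case take the sum of the blocks $(\eps,1,[2^{-i-1},2^{-i}])$, $1\le i\le k$. The $i$-th block contributes $O(\eps2^{-c|i-j|})$ to $2^{j\alpha}\omega_p(a^x,2^{-j})$, with $c=\alpha\wedge(1-\alpha)$. Hence $\hn x\lesssim\eps k^{1/q}\to0$.

\emph{Step 2: $\alpha=1/p$ and $q>1$.} Consider $\dd z=-h(z)\,\dd x_1+\dd x_2$ with $z(0)=0$, where $h\in C_c^\infty$ and $h(z)=z$ on $[-2,2]$. As long as $|z|\le2$,
\[
z(t)=e^{-x_1(t)}\int_0^te^{x_1}\,\dd x_2.
\]
Let $\chi\colon\R\to[0,1]$ be smooth, supported in $[-1/4,1/4]$ and equal to one near zero. The function $\zeta_k(t):=k^{-1}\sum_{i=1}^k\chi(2^i(t-1/4))$ equals one on an interval $I_k$, and $[\zeta_k]_{1/p,p,q}\lesssim k^{1/q-1}$ by the same summation as in Step~1. For small $\eps$ define $L>0$ by $e^L\eps(e^\eps-1)^N=1$, and let $x$ be the sum of $L\zeta_ke_1$ and the block $(\eps,1,I_k)$. Then $a^x_{s,t}$ is at most $L|(\zeta_k)_{s,t}|$ plus the gauge of the block, so $\hn x\lesssim\eps$ for large $k$.

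We have $z=0$ before the loop and $z=O(\eps)$ during it. Afterwards $z=e^{-x_1}\le1$ by \eqref{eq:loop}. Thus $z=1$ on $[1/2,1]$, however small $\eps$ is.

\emph{Step 3: The target space for $\alpha=1/p$.} Take the equation of Step~1 and the block $(\eps,1,I)$. Then $\hn x\lesssim\eps$ for every $I$. For small $\eps$, the solution moves across $I$ by a distance $c_\eps>0$ which does not depend on $I$. Therefore $\omega_p(u,h)\ge c_\eps(h-|I|)^{1/p}$ for $h>|I|$. For every finite $r$ it follows that $[u]_{1/p,p,r}\to\infty$ as $|I|\to0$.

\emph{Step 4: $\alpha=1/(N+1)$ and $q>N+1$.} Take a smooth $g$ with $g(y,z)=y^N$ for $|y|\le1$, start \eqref{eq:system} at the origin, and let $x=k^{-1/(N+1)}\Gamma^k$. Lemma~\ref{lem:koch} gives $\hn x\to0$, whereas $z\ge c$ on $[1/2,1]$.

\emph{Step 5: $\gamma<1/\alpha$.} We use the mechanism of Davie's examples \cite{Davie}. Put $L:=4N$. Choose $\chi\in C_c^\infty((1/2,3/2))$ with $\nabla_1^N\chi(0)=1$, and $h\in C_c^\infty$ with $h(z)=z$ on $[0,L]$. The terms of
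\[
g(y,z):=\sum_{j\ge1}L^{-j\gamma}\chi(L^jy)\,h(L^jz)
\]
have disjoint supports and bounded $\Lip^\gamma$-norms, so $g\in\Lip^\gamma$. On the vertical edges of $L^{-j}\ell$ only the $j$-th term can be non-zero. Hence one such loop moves $L^jz$ along the flow of $h$ for the net time $L^{-j\gamma}$. Consequently $M_j:=\lceil L^{j\gamma}\log L\rceil$ loops map $\{z\ge L^{-j}\}$ into $\{z\ge L^{-j+1}\}$.

Let $x^k$ be the sum of the blocks $(L^{-j},M_j,[\frac1{2j+2},\frac1{2j}])$, $1\le j\le k$. By \eqref{eq:block}, the $j$-th block has size $O(j^{2\alpha}L^{-j(1-\alpha\gamma)})$, which decays geometrically. For $l>k$ the path $x^l-x^k$ stops moving before $x^k$ starts. Chen's relation and H\"older's inequality therefore give
\[
\rho(x^l,x^k)\lesssim\hn{x^l-x^k}\big(1+\hn{x^l-x^k}+\hn{x^k}\big)^{N-1},
\]
and $(x^k)$ converges in $\BB$. The solution driven by $x^k$ and started at $(0,L^{-k})$ has $z\ge1$ on $[1/2,1]$, while the one started at $(0,0)$ has $z=0$. This excludes a continuous extension and completes the proof of (ii).

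\emph{Step 6: The modulus for $\gamma=1/\alpha<q$.} With $f$ from Lemma~\ref{lem:koch}, define
\[
\bar f(y):=\sum_{i\ge0}4^{-i(\gamma-1)}f(4^iy-8).
\]
The terms have disjoint supports, and $\bar f\in\Lip^{\gamma-1}$. Take $\chi\in C_c^\infty$ with integral one, and let $g(y,z):=z\int\bar f(y+zs)\chi(s)\,\dd s$, cut off smoothly for $|z|>1$. Before the cut-off,
\[
\partial_yg=-\int\bar f(y+zs)\chi'(s)\,\dd s,\qquad\partial_zg=-\int\bar f(y+zs)s\chi'(s)\,\dd s,
\]
so $g\in\Lip^\gamma$. Moreover $g(y,z)/z=\bar f(y)+O(|z|^\nu)$ with $\nu=1\wedge(\gamma-1)$.

Fix a small $\eps>0$. For each $k$ choose $b=4^{-i}\in(\eps k^{-1/q}/4,\eps k^{-1/q}]$, and drive \eqref{eq:system} by $x=b\Gamma^k$, so that $\hn x\lesssim\eps$. The solution started at $(8b,0)$ has $z=0$. The one started at $(8b,\delta)$ has $0<z\lesssim\delta^\kappa$ uniformly in $k$, by part (i) with $p=q=\infty$. Hence, for small $\delta$,
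\[
\log\frac{z(1/2)}\delta=\int\frac{g(y,z)}z\,\dd x_2\ge cb^\gamma k-C\delta^{\kappa\nu}e^{Ck}.
\]
Take $\delta=e^{-C_1k}$ with $C_1$ large. As $k\to\infty$, the right-hand side is eventually at least $c'\eps^\gamma k^{1-\gamma/q}$, a fixed multiple of $|\log\delta|^{1-1/(\alpha q)}$. Together with Step~3 this proves (iii).
\end{proof}

\section{Discontinuous signals}\label{sec:skew}

The example in Step~2 above relies on the exponential expansion of the flow. We now show that without expansion one can go beyond continuous signals. For $1<p,q<\infty$ the space $\mathbf B^{1/p,N}_{p,q}$ contains $\zeta e_1$ for every $\zeta\in B^{1/p}_{p,q}$ with support in $(0,1)$, and such a $\zeta$ may be unbounded. For $N=1$ and $p=q=2$ it contains all $\R^n$-valued $H^{1/2}$-paths with support in $(0,1)$.

\begin{thm}\label{thm:skew}
Let $\alpha\le1/p$. The following are equivalent.
\begin{enumerate}
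\item For all $m$ and all skew-symmetric $A_1,\dots,A_n\in\R^{m\times m}$, the solution map of $\dd u=\sum_iA_iu\,\dd x_i$ has an extension to $\R^m\times\BB$ which is continuous for convergence in measure on $[0,1]$.
\item $\alpha=1/p$ and $p\vee q\le N+1$.
\end{enumerate}
In this case the extension is continuous for $\|\cdot\|_{L^p([0,1])}+[\cdot]_{1/p,p,\infty}$.
\end{thm}

\begin{proof}
Step~1 in Section~\ref{sec:opt} shows that (i) implies (ii). Assume (ii) and put $r:=N+1$. By linearity in $u_0$ it suffices to show that the propagators $U_{0,\cdot}$ converge when $x$ runs through a $\rho$-Cauchy sequence in $\cL$. Write $a=a^x$ and $c_j:=2^{j/p}\omega_p(a,2^{-j})$. Since $q<\infty$, the tails $\|(c_i)_{i\ge j}\|_{\ell^q}$ tend to zero uniformly along the sequence.

\emph{Step 1:} We claim that, also uniformly,
\begin{equation}\label{eq:tail}
\eta_j:=\sum_{i\ge j}2^i\omega_r(a,2^{-i})^r\to0\qquad\text{as }j\to\infty.
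\end{equation}
Reversing a path inverts its signature and preserves each $|X^k|$. Hence the symmetric extension of $a$ is a pseudometric on $\R$. Let $m_i(t)$ be its mean over $[t,t+2^{-i}]^2$. Minkowski's and Jensen's inequalities give $\|m_i\|_{L^p}\le2^{-i/p}c_i$ and $\|m_i\|_\infty\lesssim c_i$. Thus $\|m_i\|_{L^r}\lesssim2^{-i/r}c_i$.

For $h\le2^{-j}$, $j\ge1$, connect $t$ to $t+h$ through independent uniform points of $[t,t+2^{-i}]$ and of $[t+h,t+h+2^{-i}]$, $i\ge j$. Taking expectations in the triangle inequality gives
\[
a_{t,t+h}\lesssim\sum_{i\ge j-1}\big(m_i(t)+m_i(t+h)\big),\qquad\text{hence}\qquad2^{j/r}\omega_r(a,2^{-j})\lesssim\sum_{i\ge j-1}2^{-(i-j)/r}c_i.
\]
As $q\le r$, this proves \eqref{eq:tail}.

\emph{Step 2:} We use an averaged form of multiplicative sewing, cf.\ \cite{FPM,FS}. Let $\mathcal A$ be the linear map sending $e_{i_1}\otimes\dots\otimes e_{i_k}$ to $A_{i_k}\cdots A_{i_1}$. The truncated logarithm of a signature is a Lie polynomial \cite[Ch.~7]{FV}. Therefore $Q_{s,t}:=\exp(\mathcal A\log X_{s,t})$ is orthogonal. For $a_{s,t}\le1$ we have $Q_{s,t}=\mathcal AX_{s,t}+O(a_{s,t}^r)$, and Chen's relation gives
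\[
\|Q_{t,t'}Q_{s,t}-Q_{s,t'}\|\lesssim(a_{s,t}+a_{t,t'})^r
\]
in operator norm. If $a_{s,t}+a_{t,t'}>1$, this bound is trivial. Since all factors are orthogonal, $e_{s,t}:=\|U_{s,t}-Q_{s,t}\|$ satisfies
\[
e_{s,t'}\le e_{s,t}+e_{t,t'}+C(a_{s,t}+a_{t,t'})^r.
\]
Bisect repeatedly and integrate in $s$. Because $h^{-1}\|e_{\cdot,\cdot+h}\|_{L^1}\to0$ as $h\to0$ for Lipschitz $x$, we obtain
\begin{equation}\label{eq:L1}
\|e_{\cdot,\cdot+h}\|_{L^1}\lesssim h\,\eta_j,\qquad h\le2^{-j}.
\end{equation}

\emph{Step 3:} For $t\in[0,2]$ we have $U_{0,t}=U_{t-2,t}$. Divide $[t-2,t]$ into intervals of length $2^{-j}$, and let $Q^j(t)$ be the ordered product of the corresponding matrices $Q$. Orthogonality and \eqref{eq:L1} give $\|U_{0,\cdot}-Q^j\|_{L^1([0,2])}\lesssim\eta_j$. For fixed $j$, the signatures $X_{\cdot,\cdot+2^{-j}}$ converge in measure along the sequence, and so does $Q^j$. By \eqref{eq:tail}, $U_{0,\cdot}$ converges in measure, and by boundedness in $L^p([0,2])$. Being constant on $(-\infty,0]$ and on $[1,\infty)$, it converges in $L^p_{\mathrm{loc}}(\R)$.

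Finally, $\|U_{0,t}-U_{0,s}\|\lesssim a_{s,t}+e_{s,t}$ and $e\le2$. Thus \eqref{eq:L1} yields $2^{j/p}\omega_p(U_{0,\cdot},2^{-j})\lesssim c_j+\eta_j^{1/p}$, which tends to zero uniformly. The finitely many remaining scales are controlled by the $L^p$-convergence, so $U_{0,\cdot}$ converges for $[\cdot]_{1/p,p,\infty}$ as well.
\end{proof}

\section{The paracontrolled topology}\label{sec:para}

We return to the setting of \cite{PT}. Let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley blocks \cite[Ch.~2]{BCD}, and let $\pi(f,g):=\sum_{|i-j|\le1}\Delta_if\,\Delta_jg$ be the resonant term. For $T>0$ consider the smooth paths $\vartheta\colon\R\to\R^n$ with support in $[-2T,2T]$ and $\vartheta(0)=0$. The space $\mathcal B^{0,\alpha}_{p,q}$ of \cite[Def.~5.1]{PT} is the closure of the pairs $(\vartheta,\pi(\vartheta,\vartheta'))$ in $B^\alpha_{p,q}\times B^{2\alpha-1}_{p/2,q}$. Its second component is compared with the iterated integral in the next lemma. For the H\"older case see \cite[Sec.~3.3]{GIP}.

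\begin{lem}\label{lem:resonant}
Let $\alpha\in(0,1/2)$, $p\ge2$, $q\ge1$ and $f,g\in C_c^\infty(\R)$. Define $P_{s,t}:=\int_s^t\pi(f,g')$ and $B_{s,t}:=\int_s^tf_{s,r}\,\dd g(r)-P_{s,t}$. Then
\[
[P]_{2\alpha,p/2,q}\sim\|\pi(f,g')\|_{2\alpha-1,p/2,q}\qquad\text{and}\qquad[B]_{2\alpha,p/2,q}\lesssim\|f\|_{\alpha,p,q}\|g\|_{\alpha,p,q}.
\]
\end{lem}

\begin{proof}
The operator $\phi\mapsto\int_\cdot^{\cdot+h}\phi$ is the Fourier multiplier $(e^{ihz}-1)/(iz)$. On the $j$-th block its $L^{p/2}$-norm is $O(h\wedge2^{-j})$ for $h\le1$. For $h=2^{-j-j_0}$, with $j_0$ large and fixed, it has an inverse of norm $O(2^j)$ on this block. Since $0<2\alpha<1$, the first assertion follows.

Put $f_i:=\Delta_if$ and $g_j:=\Delta_jg$. Then $B=\sum_{i,j}B^{ij}$ with
\[
B^{ij}_{s,t}:=\int_s^t(f_i)_{s,r}\,g_j'(r)\,\dd r-\mathbf 1_{|i-j|\le1}\int_s^tf_ig_j'.
\]
Let $l\ge0$ and $m_i:=1\wedge2^{i-l}$. We claim that
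\begin{equation}\label{eq:Bij}
\omega_{p/2}(B^{ij},2^{-l})\lesssim(m_im_j)^{1/2}\|f_i\|_{L^p}\|g_j\|_{L^p}.
\end{equation}
If $j\le l$, Bernstein's inequality bounds the first integral with the factor $m_im_j$. If $i\le l$, the same holds after an integration by parts. In both cases the second integral, if present, has the factor $2^{j-l}\lesssim(m_im_j)^{1/2}$. If $i,j>l$, write
\[
B^{ij}_{s,t}=-f_i(s)(g_j)_{s,t}+\mathbf 1_{|i-j|>1}\int_s^tf_ig_j'.
\]
For $|i-j|>1$ the spectrum of $f_ig_j'$ lies in an annulus of size $2^{i\vee j}$, so integration compensates for the derivative. This proves \eqref{eq:Bij}. Since $0<\alpha<1/2$, the sequence $(2^{l\alpha}\sum_im_i^{1/2}\|f_i\|_{L^p})_l$ has $\ell^q$-norm $O(\|f\|_{\alpha,p,q})$, and likewise for $g$. Summing \eqref{eq:Bij} finishes the proof.
\end{proof}

We arrive at the sharp form of \cite[Thm.~5.10]{PT}.

\begin{cor}\label{cor:PT}
Let $\alpha\in(1/3,1/2)$, $p\in[2,\infty]$, $q\in[1,\infty]$ and $\gamma\ge1$. Let $\psi\in B^\alpha_{p,q}$ be bounded and equal to one on $[-2T,2T]$. Consider the weighted It\^o--Lyons map
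\[
(u_0,\vartheta,\pi(\vartheta,\vartheta'))\mapsto\psi u,\qquad\text{where}\quad\dd u=F(u)\,\dd\vartheta,\quad u(0)=u_0.
\]
It extends continuously to a map $\R^m\times\mathcal B^{0,\alpha}_{p,q}\to B^\alpha_{p,q}$ for all $m$ and all $F\in\Lip^\gamma$ if and only if $p>1/\alpha$ and $\gamma\ge1/\alpha$. The extension is locally H\"older continuous, and locally Lipschitz continuous if $\gamma>1/\alpha$.
\end{cor}

\begin{proof}
Let $p>1/\alpha$ and $\gamma\ge1/\alpha$. By Lemma~\ref{lem:resonant} and the bilinearity of $B$, on bounded sets the distance of $\mathcal B^{0,\alpha}_{p,q}$ dominates $\rho$, formed with $N=2$ and the indices $(\alpha,p,\infty)$. The same is true for the paths $t\mapsto\vartheta(\pm2T(t\vee0))$, which lie in $\cL$. Indeed, a linear time change alters the seminorm of the gauge from Lemma~\ref{lem:pair} only by a constant factor. Stopping at $0$ is bounded by Lemma~\ref{lem:grid}\,(i) with $\tau=0$. We apply Theorem~\ref{thm:main}\,(i) with these indices to both halves, in the form \eqref{eq:refined} with $r=q$. The assertions follow from the elementary bound
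\[
\|\psi\bar u\|_{\alpha,p,q}\lesssim\|\psi\|_{\alpha,p,q}\|\bar u\|_\infty+\|\psi\|_\infty[\bar u]_{\alpha,p,q}.
\]

Conversely, the cases $p\le1/\alpha$ and $\gamma<1/\alpha$ are covered by Steps 1, 2, 3 and 5 in Section~\ref{sec:opt} with $N=2$. The signals used there are supported in $[0,1/2]$. After a linear time change and a sufficiently fine smooth approximation they are admissible paths $\vartheta$. By Lemma~\ref{lem:resonant} and $\ell^{q/2}\subseteq\ell^q$, their convergence for $\rho$ implies convergence in $\mathcal B^{0,\alpha}_{p,q}$. As $\psi=1$ on $[-2T,2T]$, they remain counterexamples.
\end{proof}

\appendix
\section{Appendix: Proof of Lemma~\ref{lem:koch}}\label{sec:app}

\subsection{Construction of the curves}

Let $\Lambda$ be the number of edges of $\ell$. Fix an even integer $L>N$ with $L^\gamma\ge L+2\Lambda$; it will be enlarged below. Generation $0$ consists of the edge from $0$ to $e_1$. To obtain generation $j$, replace every edge of generation $j-1$ by $M_j$ copies of $L^{-j}\ell$, attached at its starting point, followed by the edge itself divided into $L$ equal edges. Each edge thus has $K_j:=L+\Lambda M_j$ children, and generation $j$ consists of $T_j:=K_1\cdots K_j$ edges of the lattice $L^{-j}\Z^2$.

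We take $M_j$ to be the largest integer for which $T_j\le L^{j\gamma}$. By induction,
\begin{equation}\label{eq:counts}
M_j\ge1,\qquad\tfrac12L^{j\gamma}\le T_j\le L^{j\gamma},\qquad\tfrac12L^\gamma\le K_j\le2L^\gamma.
\end{equation}
Let $\Gamma^k$ run through generation $k$ at constant speed during $[0,1/2]$. Its length is at most $L^{k\gamma}$. Write $y_e$ for the first coordinate of the starting point of an edge $e$. A child $e'$ of an edge $e$ of generation $j$ has $|y_{e'}-y_e|\le(L-1)L^{-j-1}$. Hence all descendants of $e$ lie in the strip $|x_1-y_e|\le L^{-j}$. In particular $|\Gamma^k_1|\le1$.

An edge of generation $j\le k$ corresponds to a time interval of length $1/(2T_j)$. Over this interval $\Gamma^k$ has the same signature as the edge, because the inserted loops cancel, and so its gauge $a$ equals $L^{-j}$ there. Any interval of length at most $1/(2T_j)$ is a union of boundedly many such intervals from each generation $j,\dots,k$, and of at most two pieces from generation $k$. Its gauge is therefore $O(L^{-j})=O(T_j^{-\alpha})$. Since the speed of $\Gamma^k$ is $O(T_k^{1-\alpha})$, we obtain
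\[
a_{s,s+h}\lesssim h^\alpha\big(1\wedge(T_kh)^{1-\alpha}\big),\qquad h\le1.
\]
Consequently $\hn{\Gamma^k}\lesssim(\log T_k)^{1/q}\lesssim k^{1/q}$.

By \eqref{eq:loop}, the integral in the lemma equals $\sum_{j=1}^k\Theta_j(f)$, where
\[
\Theta_j(f):=M_jL^{-j}\sum_{e\text{ in generation }j-1}\nabla^N_{L^{-j}}f(y_e),\qquad y_e\in L^{1-j}\Z.
\]
It remains to find $f$ with $\inf_j\Theta_j(f)>0$. Only the values of $f$ on $[-1,1]$ matter, so the support condition is met by a cut-off. We shall use that $M_jT_{j-1}L^{-j\gamma}\ge L^{-\gamma}/2$ by \eqref{eq:counts}.

\subsection{Choice of the function}

\emph{The case $\gamma=N+1$.} For $f(y)=y^N$ we have $\nabla^N_{L^{-j}}f=N!\,L^{-j(\gamma-1)}$, which suffices.

\medskip\noindent
\emph{The case of non-integer $\gamma$.} The Weierstrass function
\[
f(y):=(-1)^N\sum_{i\ge1}L^{-i(\gamma-1)}\cos(\pi L^iy)
\]
belongs to $\Lip^{\gamma-1}$. Let $y\in L^{1-j}\Z$ and apply $\nabla^N_{L^{-j}}$. Since $L$ is even, the terms with $i>j$ give zero, and the term $i=j$ gives $2^NL^{-j(\gamma-1)}$. The terms with $i<j$ contribute in absolute value at most
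\[
\pi^NL^{-j(\gamma-1)}\sum_{l\ge1}L^{-l(N+1-\gamma)}.
\]
For large $L$ we conclude that $\nabla^N_{L^{-j}}f(y)\ge L^{-j(\gamma-1)}$, which again suffices.

\medskip\noindent
\emph{The case $\gamma\in\{2,\dots,N\}$.} Now the Weierstrass function is not regular enough, and we argue by duality. If $f^{(\gamma-1)}=\sigma\in L^\infty$, then
\[
\nabla_h^Nf(y)=h^{\gamma-1}\int\sigma(y+hs)\Psi(s)\,\dd s,
\]
where $\Psi\ne0$ is a finite difference of a B-spline. It is bounded and supported in $[0,N]$. Hence
\[
\Theta_j(f)=M_jT_{j-1}L^{-j\gamma}\|\Psi\|_{L^1}\int\sigma\phi_j,\qquad\phi_j:=\frac1{T_{j-1}\|\Psi\|_{L^1}}\sum_eL^j\Psi(L^j(\cdot-y_e)),
\]
with the sum over generation $j-1$. As $L>N$, two summands either coincide or have disjoint supports. Thus $\|\phi_j\|_{L^1}=1$. We claim that
\begin{equation}\label{eq:affinity}
h_{ij}:=\int|\phi_i\phi_j|^{1/2}\le C\big((\Lambda+2)L^{-1/2}\big)^{j-i},\qquad i<j,
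\end{equation}
where, here and below, $C$ is independent of $L$.

Call the pair consisting of $y_e$ and the direction of $e$ the \emph{type} of $e$. Within a given generation, it determines the types of all descendants. The children in generation $l$ of one edge form $\Lambda$ groups of $M_l$ identical edges and $L$ single edges. So the square roots of the relative frequencies of their types add up to at most $\Lambda+LK_l^{-1/2}\le\Lambda+2$, by \eqref{eq:counts} and $\gamma\ge2$. By subadditivity of the square root, the corresponding sum after $r$ generations is at most $(\Lambda+2)^r$.

Let $P(t)$ be the relative frequency of the type $t$ in generation $i$. Grouping the summands of $\phi_j$ by the type of their ancestor in generation $i$, we write $|\phi_j|=\sum_tP(t)\phi^t$. Here $\phi^t\ge0$ is supported in $I_t:=[y_t-L^{-i},y_t+L^{-i}]$, and the preceding paragraph gives
\[
\int(\phi^t)^{1/2}\le CL^{-j/2}(\Lambda+2)^{j-i}.
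\]
Each summand of $\phi_i$ meets at most $C$ of the intervals $I_t$, whence $\sum_t\sup_{I_t}|\phi_i|\le CL^i$. Now \eqref{eq:affinity} follows from the Cauchy--Schwarz inequality, applied to
\[
h_{ij}\le\sum_tP(t)^{1/2}\Big(\sup_{I_t}|\phi_i|\Big)^{1/2}\int(\phi^t)^{1/2}.
\]

Put $h_{ji}:=h_{ij}$ and choose $L$ so large that $\sum_{i\ne j}h_{ij}\le1/2$ for all $j$. Finitely many real numbers satisfy $|\sum_jr_j|\ge\sum_j|r_j|-2\sum_{i<j}|r_ir_j|^{1/2}$, as one sees by isolating the largest one. For finitely supported $(t_j)$ this yields
\[
\Big\|\sum_jt_j\phi_j\Big\|_{L^1}\ge\sum_j|t_j|-\sum_{i<j}(|t_i|+|t_j|)h_{ij}\ge\frac12\sum_j|t_j|.
\]
By the Hahn--Banach theorem there is a $\sigma\in L^\infty$ with $\int\sigma\phi_j=1$ for all $j$. Its $(\gamma-1)$-fold antiderivative, after a cut-off, is the required function $f\in\Lip^{\gamma-1}$. \qed

\end{document}
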